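# A short proof that classical scaling is minimax optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vishwanath and Arias-Castro showed that classical scaling recovers a point configuration from noisy squared distances at the minimax rate, provided the noise has more than four moments. We give a short, elementary proof of both the upper and the lower bounds. The upper bounds follow from one matrix identity and one scalar tail inequality. The lower bounds follow from one construction and Cauchy–Schwarz. The proof also closes the gap that they left between their upper and lower bounds for the uniform loss.

## 1. The theorem

For a matrix, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm, $\|\cdot\|_{2,\infty}$ the largest Euclidean norm of a row, and $\|\cdot\|_\infty$ the largest absolute row sum. We use two elementary facts throughout: $\|AC\|_{2,\infty}\le\|A\|_{2,\infty}\|C\|$, and $\|A\|\le\|A\|_\infty$ for symmetric $A$. Let $H=I-\mathbf 1\mathbf 1^\top/n$.

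Let $X\in\mathbb R^{n\times p}$ have rows $x_1,\dots,x_n$, and put $\Delta(X)_{ij}=\|x_i-x_j\|^2$. We observe
$$D=\Delta(X)+\mathcal E,$$
where $\mathcal E=(\varepsilon_{ij})$ is symmetric with zero diagonal.

The *spectral embedding* of a symmetric matrix is $\hat U\hat\Lambda^{1/2}$. Here the diagonal matrix $\hat\Lambda$ holds the positive parts of its $p$ largest eigenvalues, and $\hat U$ holds corresponding orthonormal eigenvectors. *Classical scaling* returns the spectral embedding $\hat X$ of
$$-\tfrac12HDH=(HX)(HX)^\top-\tfrac12H\mathcal EH.$$
The two losses are
$$L_2(Y,X)=\min_g\frac{\|Y-g(X)\|_F}{\sqrt n},\qquad L_\infty(Y,X)=\min_g\|Y-g(X)\|_{2,\infty},$$
where $g$ ranges over the rigid motions of $\mathbb R^p$, applied to each row.

Fix $p\ge1$, $q>4$, $\kappa>1$, $R>0$, $\sigma>0$ and $b\ge0$. The assumptions are:

- **(A1)** The singular values of $HX/\sqrt n$ lie in $[1/\kappa,\kappa]$, and $\|HX\|_{2,\infty}\le R$.
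- **(A2)** The $\varepsilon_{ij}$, $i<j$, are independent, and $\mathbb E|\varepsilon_{ij}|^q\le\sigma^q$.
- **(A3)** $\|H(\mathbb E\mathcal E)H\|_\infty\le b\sigma\sqrt n$.

These are the assumptions of [1], with the implicit constant in their bias condition written as $b\sigma$. In [1], independence comes from the special form $\varepsilon_{ij}=\Psi(\Delta(X)_{ij},\xi_{ij})$ with i.i.d. $\xi_{ij}$. We do not need that form.

**Theorem.**

**(a)** *Let $0<r<(q-4)/2$. There is $N$, depending only on $r$ and the fixed parameters, such that the following holds for $n\ge N$. Under (A1)–(A3), with probability at least $1-n^{-2}-n^{-r}$,*
$$L_2(\hat X,X)\le(3+b)\,\sigma\kappa\sqrt{\frac pn},\qquad L_\infty(\hat X,X)\le9\,\sigma\kappa\sqrt{\frac{p\log n}{n}}.$$
*For the first bound, $N$ does not depend on $R$ or on $p<n$.*

**(b)** *Suppose $\kappa R>\sqrt p$, and let the $\varepsilon_{ij}$, $i<j$, be i.i.d. $\mathcal N(0,\sigma_0^2)$ with $\sigma_0>0$ fixed. As $n\to\infty$,*
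$$\inf_Y\sup_X\mathbb P\Big(L_2(Y,X)\ge\frac{\sigma_0\kappa}{250\sqrt n}\Big)\to1,\qquad \inf_Y\sup_X\mathbb P\Big(L_\infty(Y,X)\ge\frac{\sigma_0\kappa}{40}\sqrt{\frac{\log n}{n}}\Big)\to1.$$
*The infima are over all estimators $Y=Y(D)$, and the suprema are over all $X$ satisfying (A1).*

With $\sigma_0=\sigma/\sqrt q$, the noise in (b) satisfies (A2) and (A3) and belongs to the class of [1]. So, up to constants depending only on $p,q,b$, the minimax rates are
$$\sigma\kappa/\sqrt n\quad\text{for }L_2,\qquad\qquad \sigma\kappa\sqrt{\log n/n}\quad\text{for }L_\infty,$$
and classical scaling attains both. The condition in (b) only excludes degenerate classes, since no configuration satisfies (A1) when $\kappa R<\sqrt p$. Section 6 discusses this condition and treats random configurations.

## 2. Previous results and what is new

Li, Tang, Charon and Priebe [3] proved row-wise central limit theorems for sub-Gaussian noise, using a six-term expansion of the error. They also noted the uniform rate $\sqrt{\log n/n}$ in that setting.

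Minimax optimality under $q>4$ moments is due to Vishwanath and Arias-Castro [1, Theorems 2–5 and Corollary 1]. For fixed $p$, they obtain the rate $\sigma\kappa/\sqrt n$ for $L_2$. For $L_\infty$, their lower and upper bounds have the orders
$$\frac{\kappa}{1+\kappa R}\,\sigma\sqrt{\frac{\log n}n}\qquad\text{and}\qquad\kappa^2(\kappa+R)\,\sigma\sqrt{\frac{\log n}n},$$
and they leave the gap open. Their upper bounds hold with probability $1-O(n^{-2}+n^{-r})$, and their lower bounds with probability $\frac12-o(1)$.

Their sequel [2] builds on [1] to prove a Gumbel limit law. This gives an upper bound of order $\sigma\kappa\sqrt{\log n/n}$ for centered sub-exponential noise with nondegenerate variances. I know of no proof of the finite-moment minimax theorem other than the one in [1].

The main contribution here is a simpler proof.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Perturbation | The Procrustes bound of [4], a four-term expansion, Davis–Kahan, perturbation of matrix square roots | Identity (2) |
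| Noise | Symmetrization, the theorems of Latała [5] and Bandeira–van Handel [6], matrix Bernstein | One scalar inequality, proved below |
| Lower bounds | Two constructions, Varshamov–Gilbert, Fano, Le Cam's convex hull method | One construction and Cauchy–Schwarz |

The proof in [1] rests on the sharp random matrix estimate $\|H\mathcal EH\|\lesssim\sigma\sqrt n$. We neither use nor reprove that estimate. Lemma 1 shows that the crude bound $o(n)$ suffices, because the error is controlled by the action of the noise on $p$ fixed vectors. Beyond basic linear algebra and probability, we quote only Weyl's eigenvalue inequality and Hoeffding's inequality.

The conclusion is also stronger. The two $L_\infty$ bounds now match in $\kappa$ and do not involve $R$, and the lower bounds hold with probability tending to one.

Several ingredients are classical. The symmetry of the cross-product matrix after Procrustes alignment [7] is a standard tool in low-rank estimation; see [8, Lemma 35]. Lemma 2 is a truncated Bernstein inequality in the style of Fuk and Nagaev [9]. Hypercubes of alternatives and $\chi^2$ changes of measure are standard in minimax theory [10].

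## 3. A deterministic lemma

**Lemma 1.** *Let $X\in\mathbb R^{n\times p}$ satisfy $X^\top X\succeq s^2I$ with $s>0$, and put $T_0=X(X^\top X)^{-1}$. Let $W$ be symmetric with $\|W\|\le s^2/4$, and let $\hat X$ be the spectral embedding of $B=XX^\top+W$. Then there is an orthogonal $Q$ such that $Z=\hat XQ-X$ satisfies*
$$\zeta:=\|Z\|_F\le2\|WT_0\|_F,\qquad \|Z-WT_0\|_{2,\infty}\le\frac{2\zeta}s\Big(\frac{\|W\|_{2,\infty}}s+\|X\|_{2,\infty}+\zeta\Big).$$

*Proof.* By the polar decomposition, choose $Q$ so that, with $Y=\hat XQ$, the matrix $M=X^\top Y$ is symmetric positive semidefinite. Put $G=Y^\top Y$. By Weyl's inequality, the $p$ largest eigenvalues of $B$ are at least $3s^2/4$. Hence $BY=YG$ and $G\succeq\frac34s^2I$, and
$$M^2=Y^\top(B-W)Y\succeq G^2-\tfrac14s^2G\succeq\tfrac12s^2G.$$
It follows that $\|M^{-1}\|\le2/s^2$. It also follows that $T=YM^{-1}$ satisfies $T^\top T=M^{-1}GM^{-1}\preceq 2s^{-2}I$, so $\|T\|\le2/s$.

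Let $P=I-T_0X^\top$ be the orthogonal projection onto the complement of the column space of $X$. Since $X^\top T=I$ and $PX=0$,
$$T-T_0=PT=PZM^{-1}.\tag{1}$$

Now compute $BT$ in two ways. The definition of $B$ gives $BT=X+WT$. The equation $BY=YG$ gives $BT=YY^\top T=Y+YZ^\top T$. Therefore
$$\boxed{\,Z+YZ^\top T=WT.\,}\tag{2}$$

The matrix $S=Z^\top Y=G-M$ is symmetric, so
$$\langle Z,YZ^\top T\rangle_F=\operatorname{tr}(S^2M^{-1})\ge0.$$
Taking the inner product of (2) with $Z$ thus gives $\zeta\le\|WT\|_F$. By (1),
$$\zeta\le\|WT_0\|_F+\|W\|\,\zeta\,\|M^{-1}\|\le\|WT_0\|_F+\zeta/2,$$
which is the first claim.

By (1) and (2), $Z-WT_0=WPZM^{-1}-YZ^\top T$. Taking row norms and using $\|Y\|_{2,\infty}\le\|X\|_{2,\infty}+\zeta$ gives the second claim. ∎

## 4. The upper bounds

**Lemma 2.** *Let $\xi_1,\dots,\xi_n$ be independent with $\sum_j\mathbb E\xi_j^2\le V$, and let $V,a,\ell>0$. Outside an event of probability at most $2e^{-\ell}$,*
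$$\max_j|\xi_j|\le a\quad\Longrightarrow\quad\Big|\sum_j(\xi_j-\mathbb E\xi_j)\Big|\le2\sqrt{V\ell}+a\ell.$$

*Proof.* Put $\lambda=1/(a+\sqrt{V/\ell})$. For every real $z$ we have $e^z\mathbf 1\{z\le1\}\le1+z+z^2$. Since $\lambda a\le1$,
$$\mathbb E\big[e^{\lambda\xi_j}\mathbf 1\{|\xi_j|\le a\}\big]\le\exp(\lambda\mathbb E\xi_j+\lambda^2\mathbb E\xi_j^2).$$
Multiplying over $j$ and applying Markov's inequality gives
$$\mathbb P\Big(\max_j|\xi_j|\le a,\ \sum_j(\xi_j-\mathbb E\xi_j)>\lambda V+\ell/\lambda\Big)\le e^{-\ell}.$$
Now $\lambda V+\ell/\lambda\le2\sqrt{V\ell}+a\ell$. The same argument applies to $-\xi_j$. ∎

**Proof of Theorem (a).** Translating $X$, we may assume $HX=X$. Put
$$s=\sqrt n/\kappa,\qquad E=(\mathcal E-\mathbb E\mathcal E)/\sigma,\qquad K=2n^{(r+2)/q},\qquad\ell=5\log n.$$
Since $(r+2)/q<1/2$, we have $K^2\ell^3=o(n)$. Throughout, $n$ is large, and all $o(\cdot)$ and $O(\cdot)$ terms are deterministic and uniform over (A1)–(A3).

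Let $U\in\mathbb R^{n\times p}$ hold the left singular vectors of $X$. Each column $u$ of $U$ satisfies
$$Hu=u,\qquad\|u\|=1,\qquad\|u\|_\infty\le\min\{1,R/s\}.$$

The entries of $E$ are centered, with $\mathbb EE_{ij}^2\le1$, $\mathbb EE_{ij}^4\le16$ and $\mathbb E|E_{ij}|^q\le2^q$. By Markov's inequality, $\max_{i,j}|E_{ij}|\le K$ except with probability $n^{-r}$. We shall apply Lemma 2 at most $n^2+2p(n+1)\le3n^2$ times, with exceptional events of total probability at most $6n^{-3}\le n^{-2}$. We work outside all these events. No conditioning is involved: Lemma 2 is always applied to the original, untruncated variables.

*Step 1: the entries of $E^2$.* For fixed $i,k$, the summands of $(E^2)_{ik}=\sum_jE_{ij}E_{jk}$ are independent. Lemma 2 with $V=16n$ and $a=K^2$ shows that every entry of $E^2$ is within $8\sqrt{n\ell}+K^2\ell=o(n)$ of its mean. That mean is zero off the diagonal and at most $n$ on it. Hence
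$$\|E\|_{2,\infty}^2\le2n,\qquad\|E\|^2\le\|E^2\|_\infty=o(n^2).\tag{3}$$

*Step 2: the vectors $Eu$.* Let $u$ be a column of $U$, and let $A$ be either the upper or the lower triangular part of $E$. Lemma 2 with $V=1$ and $a=K\|u\|_\infty$ gives, for every $i$,
$$|(Au)_i|\le2\sqrt\ell+K\ell\|u\|_\infty\le2K\ell.$$
The rows of $A$ are independent, so the variables $(Au)_i^2$ are independent. They have mean at most $1$, and
$$\mathbb E(Au)_i^4\le16\sum_ju_j^4+3\sum_{j\ne k}u_j^2u_k^2\le16.$$
Applying Lemma 2 to them, with $V=16n$ and $a=4K^2\ell^2$, gives $\|Au\|^2\le n+o(n)\le2n$. Add the two triangular parts. Since $K\ell R/s=o(1)$, we obtain
$$\|Eu\|\le3\sqrt n,\qquad\|Eu\|_\infty\le4\sqrt\ell+o(1).\tag{4}$$

*Step 3: conclusion.* Classical scaling embeds $XX^\top+W$, where
$$W=-\tfrac12(\sigma HEH+\Gamma),\qquad\Gamma=H(\mathbb E\mathcal E)H.$$
By (A3), $\|\Gamma\|_{2,\infty}\le\|\Gamma\|\le b\sigma\sqrt n$ and $\|\Gamma u\|_\infty\le b\sigma\kappa R$. Also $\|H\|=1$. Left multiplication by $H$ subtracts the mean row, so it at most doubles the largest row norm. Thus (3) and (4) give
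$$\|W\|=o(n),\qquad\|W\|_{2,\infty}=O(\sqrt n),$$
$$\|Wu\|\le\tfrac12(3+b)\sigma\sqrt n,\qquad\|Wu\|_\infty\le4\sigma\sqrt\ell+O(1).$$
In particular, Lemma 1 applies for large $n$. By the singular value decomposition, $T_0=UC$ with $\|C\|\le1/s$. Therefore
$$\|Z\|_F\le2\|WU\|_F/s\le(3+b)\sigma\kappa\sqrt p.\tag{5}$$
This is the $L_2$ bound. None of the conditions on $n$ needed for (5) involves $R$ or $p$.

By (5), the right side of the second inequality in Lemma 1 is $O(n^{-1/2})$. Hence
$$\|Z\|_{2,\infty}\le\frac{\|WU\|_{2,\infty}}s+O(n^{-1/2})\le4\sqrt5\,\sigma\kappa\sqrt{\frac{p\log n}n}+O(n^{-1/2}).$$
Since $4\sqrt5<9$, the $L_\infty$ bound follows. ∎

As $p$ is fixed, (5) also gives the operator norm bound $\min_g\|\hat X-g(X)\|\lesssim\sigma\kappa$ of [1, Theorem 2].

## 5. The lower bounds

We place the points in coincident pairs and then split some of the pairs. Whether a pair is split does not change under rigid motions, so no alignment has to be analyzed.

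**Proof of Theorem (b).**

*The construction.* Since $\kappa>1$ and $\kappa R>\sqrt p$, we can fix $\gamma$ with
$$1/\kappa<\gamma<\min\{\kappa,\ 2/\kappa,\ R/\sqrt p\}.$$
Let $m=2p\lfloor n/(4p)\rfloor$, so that $2m\le n$ and $2m/n\to1$. Let $a_1,\dots,a_m$ list each of the $2p$ points $\pm\gamma\sqrt p\,e_k$ equally often. Put $v=(1,\dots,1)/\sqrt p$. Let $h=h_n\to0$ be a positive number, chosen below.

For $\omega\in\{0,1\}^m$, let $X_\omega$ consist of the $m$ pairs
$$a_i+h\omega_iv,\qquad a_i-h\omega_iv,$$
together with $n-2m$ copies of the origin. Write $|\omega|=\sum_i\omega_i$. Then $X_\omega$ is centered, its rows have norm at most $\gamma\sqrt p+h$, and
$$\frac1nX_\omega^\top X_\omega=\frac{2m}n\gamma^2I+\frac{2h^2|\omega|}nvv^\top\longrightarrow\gamma^2I$$
uniformly in $\omega$. So for large $n$, every $X_\omega$ satisfies (A1). Let $\mathbb P_\omega$ be the law of $D$ under $X_\omega$.

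*Change of measure.* Write row $j$ of $X_\omega$ as $c_j+t_jv$, where $c_j$ is row $j$ of $X_0$. Then $|v^\top c_j|\le\gamma$, $|t_j|\le h$ and $\sum_jt_j=0$. We have
$$\Delta(X_\omega)_{jk}-\Delta(X_0)_{jk}=(t_j-t_k)\big(2v^\top(c_j-c_k)+t_j-t_k\big).$$
For large $n$, the last factor is at most $5\gamma\le10/\kappa$ in absolute value. Also $\sum_{j<k}(t_j-t_k)^2=n\sum_jt_j^2=2nh^2|\omega|$. So the mean of the Gaussian vector $(D_{jk})_{j<k}$ shifts by a vector $\mu$ with $\|\mu\|^2\le200nh^2|\omega|/\kappa^2$.

The likelihood ratio of this shift has second moment $\exp(\|\mu\|^2/\sigma_0^2)$ under $\mathbb P_0$. By Cauchy–Schwarz, every event $\mathcal A$ satisfies
$$\mathbb P_\omega(\mathcal A)^2\le\exp\Big(\frac{200\,nh^2|\omega|}{\sigma_0^2\kappa^2}\Big)\,\mathbb P_0(\mathcal A).\tag{6}$$

*Decoding.* Given an estimator $Y$, set $\hat\omega_i=1$ if it places the two points of pair $i$ more than $h$ apart, and $\hat\omega_i=0$ otherwise. Their true distance is $2h\omega_i$. So if $\hat\omega_i\ne\omega_i$, the errors at these two points sum to at least $h$, under every rigid alignment. Writing $d$ for Hamming distance, we get
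$$L_\infty(Y,X_\omega)\ge\frac h2\,\mathbf 1\{\hat\omega\ne\omega\},\qquad L_2(Y,X_\omega)^2\ge\frac{h^2}{2n}\,d(\hat\omega,\omega).\tag{7}$$

*The loss $L_\infty$.* Take $h=\frac{\sigma_0\kappa}{20}\sqrt{\log n/n}$. The $m$ events $\{\hat\omega=\omega\}$ with $|\omega|=1$ are disjoint, so one of them has $\mathbb P_0$-probability at most $1/m$. For this $\omega$, (6) gives
$$\mathbb P_\omega(\hat\omega=\omega)^2\le\sqrt n/m\to0.$$
By (7), $L_\infty\ge h/2$ with probability tending to one.

*The loss $L_2$.* Take $h=\sigma_0\kappa/(50\sqrt n)$. For any fixed $\hat\omega$, Hoeffding's inequality shows that the fraction of $\omega\in\{0,1\}^m$ with $d(\hat\omega,\omega)\le m/4$ is at most $e^{-m/8}$. By averaging, some $\omega$ has $\mathbb P_0(d(\hat\omega,\omega)\le m/4)\le e^{-m/8}$. For this $\omega$, (6) gives
$$\mathbb P_\omega\big(d(\hat\omega,\omega)\le m/4\big)^2\le e^{2m/25-m/8}\to0.$$
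By (7), $L_2^2\ge h^2m/(8n)\ge h^2/25$ with probability tending to one.

Both estimates are uniform over estimators, which proves (b). ∎

## 6. Random configurations and the hypotheses

**Corollary.** *Let $x_1,\dots,x_n$ be i.i.d. from a law $F$ with $\operatorname{diam}\operatorname{supp}F\le R$ and $\kappa^{-2}I\preceq\operatorname{Cov}F\preceq\kappa^2I$. Suppose (A2) and (A3) hold conditionally on $X$. Then, for large $n$, the bounds of Theorem (a) hold with $2\kappa$ in place of $\kappa$, with probability at least $1-2n^{-2}-n^{-r}$.*

*Proof.* The diameter bound gives $\|HX\|_{2,\infty}\le R$ and $\|x_i-\mathbb Ex_i\|\le R$. Apply Hoeffding's inequality to the coordinates of $x_i-\mathbb Ex_i$ and to their pairwise products. With probability at least $1-n^{-2}$, the sample covariance $X^\top HX/n$ is then within $O(\sqrt{\log n/n})$ of $\operatorname{Cov}F$. On this event, (A1) holds with $2\kappa$ for large $n$. Apply Theorem (a) conditionally on $X$. ∎

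**The bias condition must hold conditionally on $X$.** The i.i.d. corollaries in [1] omit it, because its unconditional version holds automatically. Without it, however, the conclusion is false.

To see this, take the multiplicative model $\varepsilon_{ij}=\Delta(X)_{ij}\xi_{ij}$ with $\xi_{ij}\equiv3$ for $i\ne j$. The noise is bounded. But $D=4\Delta(X)$, so $\hat X$ equals $2HX$ up to an orthogonal map, and
$$L_2(\hat X,X)\ge\|HX\|_F/\sqrt n\to(\operatorname{tr}\operatorname{Cov}F)^{1/2}>0.$$
A similar bias was observed numerically in [3, Section 5].

The conditional version of (A3) does hold whenever the off-diagonal errors have a common conditional mean $w$, because then $H\,\mathbb E[\mathcal E\mid X]\,H=-wH$. Note also that the symbol $\asymp$ in the introductory corollary of [1] must be read in the minimax sense of their Theorems 4 and 5, since zero noise is admissible.

**The condition $\kappa R>\sqrt p$.** Assumption (A1) forces $p/\kappa^2\le\|HX\|_F^2/n\le R^2$, so the class is empty if $\kappa R<\sqrt p$. At equality, (b) can fail. For $p=1$, all centered points are then $\pm R$, and by (a), rounding $\hat X$ recovers them exactly with high probability. The constructions in [1] implicitly require the stronger condition $R\ge2\sqrt p$, since they use $p$ orthonormal columns whose rows have norm at most $R/(2\sqrt n)$.

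**Sample size.** As in the theorem statements of [1], the threshold $N$ is left unspecified, and we have not optimized it. For the $L_2$ upper bound, our argument needs $n$ to exceed a power of $\sigma\kappa^2$ that depends on $q$ and $r$. The sharp norm estimate used in [1] gives the smaller power $2$.
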